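\documentclass[aps,prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Conduction in graded and imperfect billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A graded billiard is a Lorentz gas whose cells change in size, shape and orientation by a small relative amount $\epsilon$ from one to the next. We also allow every scatterer to be displaced and deformed arbitrarily, by a small relative amount $\delta$. We prove that averages follow the evolution law of an explicit diffusion, with an error of order $(\epsilon+\delta)^\alpha$ and constants independent of time and of the range of cell sizes. For the self-similar Lorentz channel, this establishes the relation between drift and diffusion proposed by Barra and Gilbert, extends it to all moments of the position at all times, and shows that it survives imperfections much larger than the bias which drives the current.
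\end{abstract}
\maketitle

The periodic Lorentz gas with finite horizon is one of the few mechanical systems whose transport laws are theorems. A particle in it diffuses \cite{BS81}, and a weak thermostatted field produces a current that obeys the Einstein relation \cite{CELS93}. Both results rely on periodicity, which reduces the motion to a chaotic map on one cell.

A current can also be driven by geometry alone. In the self-similar Lorentz channel \cite{BGR06}, each cell is a copy of its left neighbor enlarged by a factor $\mu>1$, and particles drift toward the large cells. Barra and Gilbert \cite{BG07} compared the phase-space contraction of the one-cell map with the thermodynamic entropy production, and were led to the relation
\begin{equation}
\lim_{\mu\to1}\frac{V}{\mu-1}=\frac{2\mathcal D}{d},
\label{BG}
\end{equation}
which they confirmed numerically. Here $V$ is the drift velocity, $d$ the width of the reference cell and $\mathcal D$ the diffusion coefficient at $\mu=1$. Chernov and Dolgopyat \cite{CD08} proved that position divided by time has a limit law along times $t$ for which $\log t/\log\mu$ converges modulo one. The resulting oscillations of the drift were observed in \cite{BCG07}. These works depend on the exact scaling symmetry, and we know of no published proof of Eq.~(\ref{BG}).

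Less is known without a symmetry. Diffusion limits have been obtained for locally modified gases \cite{DSV09} and for the Galton board \cite{CD09}. For general aperiodic gases there are results on ergodicity and mixing \cite{L03}, while the survey \cite{DL26} lists the central limit theorem as a problem. Tupper and Yang \cite{TY12} proposed, on the basis of simulations, a diffusion equation weighted by the free area, and asked about Lorentz gases with smoothly varying parameters.

In this letter we derive such an equation for slowly varying Lorentz gases, in a quantitative form that holds for all times. Its consequence for the channel of \cite{BG07} is as follows. Put $\epsilon=\log\mu$, and perturb each disk in any way by at most $\delta$ times its size, in the $C^3$ norm. Disks centered on a wall are kept symmetric about that wall. If $X$ is the horizontal distance from the apex of the channel, then
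\begin{equation}
\left|\frac{\langle X\rangle_t}{X_0+Vt}-1\right|\le C(\epsilon+\delta)^\alpha
\quad\text{for all }t\ge0,
\qquad X_0=\frac d\epsilon,\quad V=\frac{2\mathcal D\epsilon}{d},
\label{drift}
\end{equation}
with $\alpha>0$. The small parameters $\epsilon$ and $\delta$ are independent. For $\delta=0$, letting $t\to\infty$ and then $\mu\to1$ gives Eq.~(\ref{BG}) for both the upper and the lower limit of $\langle X\rangle_t/t$. For $\delta>0$ there is in general no one-cell map, and the imperfections may exceed the bias by an arbitrarily large factor.

We begin with the definition of the model. A periodic configuration $Q=(B,\gamma)$ consists of an invertible matrix $B$ and finitely many regular closed convex $C^3$ curves $\gamma_i$ of positive curvature. We require that the scatterers $Bk+\gamma_i$, $k\in\mathbb Z^2$, be disjoint, and that every line meet the interior of one of them. Fix a set $\mathcal K$ of such configurations, compact in the $C^3$ topology, and a constant $K$. A profile is a map $\Phi:\mathbb R^2\to\mathbb R^2$ together with curves $\gamma_i(x)$, of total perimeter $p(x)$, such that $Q(x)=(\Phi'(x),\gamma(x))$ satisfies
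\[
Q(x)/p(x)\in\mathcal K,\qquad \|\partial_xQ(x)\|\le Kp(x).
\]
Thus $\log p$ is Lipschitz, but need not be bounded. The graded billiard has the scatterers
\begin{equation}
\epsilon^{-1}\Phi(\epsilon k)+\gamma_i(\epsilon k)+e_{k,i},
\qquad \|e_{k,i}\|_{C^3}\le\delta\,p(\epsilon k),
\label{model}
\end{equation}
where the imperfections $e_{k,i}$ are otherwise arbitrary. If $\Phi$ is not injective, the motion takes place on the flat surface that $\Phi/\epsilon$ spreads over the plane.

Let $F$ be the collision map, $\tau$ the free path, and $M_k$ the set of collisions with the scatterers of cell $k$. The map preserves the measure $dm=\cos\varphi\,dr\,d\varphi$, where $r$ is arc length and $\varphi$ the angle of reflection. The particle has unit speed and starts on one scatterer of cell $0$, with distribution proportional to $m$. Write $k_n$ for its cell after $n$ collisions and $S_nh=\sum_{j<n}h\circ F^j$. The macroscopic time and position are
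\[
t_n=\epsilon^2S_n\tau,\qquad Y_t=\epsilon k_n\quad(t_n\le t<t_{n+1}).
\]
In the periodic gas $Q(x)$, let $A(x)$ be the free area of a cell and $2D(x)$ the asymptotic covariance of the cell index per unit time. The macroscopic generator is
\[
\mathcal Gf=A^{-1}\nabla\cdot(AD\nabla f).
\]

\medskip\noindent
{\bf Theorem.} {\em Let $\mathcal Gf=g$ in the weak sense, and let $w>0$ have a $K$-Lipschitz logarithm. Suppose that, for some $\alpha_0\in(0,1]$ and every $x$, the $C^{\alpha_0}$ norms of $\nabla f$ and $pg$ on the unit disk about $x$ are at most $w(x)$. If $\epsilon+\delta\le1/C$, then for all $t\in[0,\infty]$ and $n\in\mathbb N$, with $\sigma=\min(t,t_n)$,
\begin{equation}
\left|\left\langle f(Y_\sigma)-f(0)-\int_0^\sigma g(Y_u)\,du\right\rangle\right|
\le C(\epsilon+\delta)^\alpha
\left\langle w(0)+w(Y_\sigma)+\int_0^\sigma\frac{w(Y_u)}{p(Y_u)}\,du\right\rangle .
\label{main}
\end{equation}
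Here $\alpha>0$ depends only on $\mathcal K$ and $\alpha_0$, and $C$ only on these and $K$.}
\medskip

In the proof we may assume $\delta\ge\epsilon$. The positive constants $C$, $\theta<1$ and $\alpha\le1/2$ may change from line to line. We use two known tools.

The first is the theory of standard pairs \cite{CM06}. A standard pair is a short unstable curve of bounded curvature, contained in one homogeneity strip, with a probability density whose logarithm is uniformly $1/3$-H\"older. The map $F$ expands such curves exponentially and sends a pair to a convex combination of pairs. The initial measure is also such a combination. The pair $W_n$ that carries the particle after $n$ collisions is therefore a Markov chain. Let $\mathcal F_n$ be its filtration and $Z_n=1/|W_n|$, with $r$ measured in the local unit $p$. Then $\langle Z_0\rangle\le C$, and the growth lemma states that
\begin{equation}
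\langle Z_{n+j}\mid\mathcal F_n\rangle\le C\theta^jZ_n+C.
\label{growth}
\end{equation}
These facts follow from one-collision estimates that use only uniform bounds on the free path, the curvature and its derivative, so they apply to (\ref{model}). Call a pair long if $Z\le Z_*$, a large constant. By (\ref{growth}), the mean of $Z$ is halved in a fixed number of steps whenever $Z>Z_*$. Hence the wait for a long pair exceeds $j$ with probability at most $C\theta^jZ$.

The second tool is the pair of norms of Demers and Zhang \cite{DZ}. We reverse time in their construction, so that it applies to the operator $Uh=h\circ F$. The weak norm $|h|$ is the supremum of $|\int_Wh\chi|$ over functions $\chi$ of unit H\"older norm and over homogeneous unstable curves $W$ obeying fixed bounds on slope, curvature and length. We choose these bounds so that the $W_n$ satisfy them with room to spare. The strong norm $\|h\|$ is also built from suprema over curves, and pairs of curves, on a single scatterer. Let $\mathcal B$ be the completion of $C^1$ in this norm.

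For Lorentz gases on a torus, the following is shown in \cite{DZ}. The unit ball of $\mathcal B$ is precompact for the weak norm. One has $\|U^nh\|\le C\theta^n\|h\|+C_n|h|$, where $C$ and $\theta$ depend only on the bounds on the free path, the curvature and its derivative. The operator $U$ has a spectral gap. Finally, two tables at $C^2$ distance $\eta$ satisfy $|(U-U')h|\le C\eta^\beta\|h\|$ for some $\beta>0$. Nearby tables are given a common phase space by parametrizing each scatterer, at constant speed, by the arc length of its counterpart in a reference table.

We need these statements on infinite tables. Call two tables $\eta$-close if each $2\times2$ block of cells of one can be translated to within $\eta$, in $C^3$, of the same block of the other. Fix $Q_*\in\mathcal K$, and consider planar tables $\eta_*$-close to it, with $\eta_*$ small. Write $|h|_k$ and $\|h\|_k$ for the norms of $h$ restricted to $M_k$. With maxima taken over $|j-k|\le Cn$, we have
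\begin{gather}
|U^nh|_k\le C\max|h|_j,\qquad
\|U^nh\|_k\le C\max\,(\theta^n\|h\|_j+|h|_j),
\label{LY}\\
|(U^n-U'^n)h|_k\le Cn\eta^\beta\max\|h\|_j,
\label{pert}
\end{gather}
the last for two tables that are $\eta$-close on those cells.

Indeed, the definition of the weak norm gives
\begin{equation}
|\langle h\circ F^n\mid\mathcal F_n\rangle|\le CZ_n|h|_{k_n}.
\label{cond}
\end{equation}
A test function $\chi$ is a difference of two multiples of standard densities, so (\ref{cond}) and (\ref{growth}) give the first bound in (\ref{LY}). Next fix $n$ so large that the contraction factor in \cite{DZ} is small. For small $\eta_*$, the cells reached from $k$ in $n$ steps can be completed to a table on a torus with scatterers of $Q_*$. Thus $\|U^nh\|_k\le\max(\frac12\|h\|_j+C|h|_j)$, which we iterate with the help of the first bound. The same completion gives (\ref{pert}) for one step, and telescoping gives it for $n$ steps. By the stability theorem of Keller and Liverani \cite{KL99}, the spectral gap on periodic functions is then uniform over periodic tables near $Q_*$.

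The physical input is a conservation law. Join any two cells $j,j'$ by a lattice path, in a translation invariant way, so that the path from $j'$ to $j$ is the reverse one. Let $\pi_{k,l}(j,j')$ count, with sign, its passages through the bond from $k$ to $k+\mathbf e_l$, $l=1,2$. Define the current
\[
(Jh)_{k,l}=\sum_{j,j'}\pi_{k,l}(j,j')\int_{M_j}U(1_{M_{j'}}h)\,dm,
\]
and put $(\dv c)_k=\sum_l(c_{k,l}-c_{k-\mathbf e_l,l})$. Whatever the imperfections,
\begin{equation}
\int_{M_k}(U-1)h\,dm=(\dv Jh)_k,\qquad J1=0.
\label{cons}
\end{equation}
The first identity follows from $(\dv\pi)_k=1_{j=k}-1_{j'=k}$ and the invariance of $m$. The second holds because time reversal makes $m(M_j\cap F^{-1}M_{j'})$ symmetric in $j,j'$, while $\pi$ is antisymmetric.

In a periodic table, let $\kappa$ be the function equal to $\xi\cdot k$ on $M_k$, and let $\Delta=k_1-k_0$, which has mean zero. Write
\[
U^{n+1}\kappa=\tfrac12(\kappa+U\kappa)+\xi\cdot\Big(\tfrac12\Delta+\sum_{j=1}^nU^j\Delta\Big).
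\]
The first term carries no current, by the same symmetry. The second is periodic, and $\sum_k\pi_{k,l}=\Delta_l$. Time reversal also makes each matrix $\int_{M_0}\Delta\otimes U^j\Delta\,dm$ symmetric. Therefore
\begin{equation}
JU^n\kappa=a\xi+O(\theta^n|\xi|),\qquad
a=\frac12\sum_{j\in\mathbb Z}\int_{M_0}\Delta\otimes U^j\Delta\,dm=2\pi AD.
\label{GK}
\end{equation}
The last equality is the Green--Kubo formula combined with $\int_{M_0}\tau\,dm=2\pi A$. The matrix $a$ is positive definite \cite{BS81}. By (\ref{pert}), it changes by at most $C(n^2\eta^\beta+\theta^n)$, for every $n$, when the configuration changes by $\eta$. Hence it is H\"older continuous.

The central estimate says that a source in divergence form, acting for $L^2$ collisions, produces a response of order $L$ only. Its proof adapts Meyers' perturbation argument for elliptic equations \cite{M63}, with the passage between two norms handled as in \cite{KL99}.

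\medskip\noindent
{\bf Lemma 1.} {\em For each $Q_*$ there are $\eta_*>0$ and $C$ with the following property. Let the table be $\eta_*$-close to $Q_*$, let $L\ge C$, and put $z=1+L^{-2}$. Suppose that $s$, $b$ and $c$ vanish outside a disk of radius $3L$ in $\mathbb Z^2$, that $\|s\|_k,|b_k|,|c_k|\le1$, and that
\begin{equation}
\int_{M_k}s\,dm=L^{-1}b_k+(\dv c)_k .
\label{source}
\end{equation}
Then $\psi=\sum_{n\ge0}z^{-n-1}U^ns$ satisfies $\sup_k\|\psi\|_k\le CL$.}
\medskip

In the proof, a norm without a cell index is the $\ell^4$ norm over $k$, and a star marks the objects of $Q_*$. Let $\bar h_k$ be the $m_*$-mean of $h$ on $M_k$. Let $\mathcal N(h)$ be the $\ell^4$ norm of
\[
k\mapsto L^{-1}\|h\|_k+\max_{|j-k|\le1}\|h-\bar h_k\|_j,
\]
and define $\mathcal N_w(h)$ in the same way from the weak norm. We first show that, in the periodic table, any source of the form (\ref{source}) satisfies
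\begin{equation}
\mathcal N\big((z-U_*)^{-1}s\big)\le C(\|s\|+\|b\|+\|c\|).
\label{frozen}
\end{equation}

Under the Fourier transform in $k$, the operator $U_*$ becomes $U_\xi h=e^{i\xi\cdot\Delta}h\circ F_*$ on one cell. This is a trigonometric polynomial in $\xi$. By (\ref{LY}) and Hennion's theorem \cite{H93}, $U_\xi$ is power bounded and has essential spectral radius less than one. Its Ces\`aro means thus converge in norm to the projection $P$ on its fixed vectors.

We claim that $P=0$ for $\xi\notin2\pi\mathbb Z^2$. For smooth $h$, the means converge boundedly almost everywhere, by the ergodic theorem. Their limit, multiplied by $e^{i\xi\cdot k}$, is invariant under the infinite periodic gas. That gas is ergodic \cite{erg}, so the limit is zero. By Fubini's theorem, $\int_W\chi Ph$ then vanishes for almost every translate of $(W,\chi)$ in the $r$ direction. This integral is continuous under translation, because $Ph$ is a norm limit of smooth functions. Hence $|Ph|=0$, and (\ref{LY}) applied to the fixed vector $Ph$ gives $\|Ph\|=0$. The claim follows by density.

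So $(z-U_\xi)^{-1}$ is smooth away from $\xi=0$, uniformly as $z\downarrow1$. Near $\xi=0$ its only singular part comes from the simple eigenvalue
\[
\lambda_\xi=1-\xi\cdot a_*\xi/m_*(M_0)+O(|\xi|^3).
\]
The corresponding right and left eigenvectors are analytic and equal $1$ and $m_*$ at $\xi=0$. Their deviations from these values can therefore be written as smooth combinations of the factors $e^{\pm i\xi_l}-1$. In real space this reads
\[
(z-U_*)^{-1}s=(1+H\nabla)\,G\,(\bar s+\dv H's)+H''s .
\]
Here $\nabla$ is the lattice gradient, and $H,H',H''$ are convolutions whose operator-valued kernels are summable, uniformly in $L$. The scalar convolution $G$ has the symbol $(z-\lambda_\xi)^{-1}$, smoothly cut off to a neighborhood of $0$. There $|z-\lambda_\xi|\ge(L^{-2}+|\xi|^2)/C$. The symbols of $L^{-2}G$, $L^{-1}\nabla G$ and $\nabla\nabla G$ consequently have $j$th derivatives of order $|\xi|^{-j}$, uniformly in $L$. By Mikhlin's theorem and transference \cite{G14}, these operators are uniformly bounded on $\ell^4(\mathbb Z^2)$. This proves (\ref{frozen}).

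Now take the perturbed table. By (\ref{LY}), $\|U^ns\|$ grows at most polynomially, so $\mathcal N(\psi)$ is finite. We have $m=\omega m_*$, where $\omega=1+O(\eta_*)$ is constant on each scatterer. Multiplying $(z-U)\psi=s$ by $\omega$ gives
\begin{equation}
(z-U_*)\psi=\omega s+L^{-2}(1-\omega)\psi+s',\qquad
s'=[\omega(U-1)-(U_*-1)]\psi .
\label{split}
\end{equation}
By (\ref{cons}), the $m_*$-integrals of $s'$ over the cells are exactly $\dv(J-J_*)\psi$. Both $J-J_*$ and the operator in brackets have finite range and annihilate constants. Hence (\ref{LY}) and (\ref{pert}) give
\[
\|s'\|\le C\mathcal N(\psi),\qquad
|s'|+\|(J-J_*)\psi\|\le C\eta_*^\beta\mathcal N(\psi).
\]
Since $s'$ is small only in the weak norm, we write
\[
(z-U_*)^{-1}s'=\sum_{j<n}z^{-j-1}U_*^js'+z^{-n}(z-U_*)^{-1}U_*^ns' .
\]
The finite sum has weak norm at most $C_n|s'|$. The source $U_*^ns'$ has strong norm at most $Cn^2(\theta^n\|s'\|+|s'|)$. Its cell integrals are the divergence of $(J-J_*)\psi+\sum_{j<n}J_*U_*^js'$. We apply (\ref{frozen}) to this source and to the first two terms on the right of (\ref{split}). With $\Sigma=\|s\|+\|b\|+\|c\|$, the result is
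\begin{equation}
\mathcal N_w(\psi)\le C\Sigma+(Cn^2\theta^n+C_n\eta_*^\beta)\,\mathcal N(\psi).
\label{weak}
\end{equation}

On the other hand, $\psi=z^{-n'}U^{n'}\psi+\sum_{j<n'}z^{-j-1}U^js$. Applying (\ref{LY}) to $\psi$ and to each $\psi-\bar\psi_k$ yields
\[
\mathcal N(\psi)\le Cn'^2\theta^{n'}\mathcal N(\psi)+C_{n'}\big(\mathcal N_w(\psi)+\|s\|\big).
\]
Fix $n'$ so that the first coefficient is at most $1/2$. Then choose $n$ large and $\eta_*$ small in (\ref{weak}). We obtain $\mathcal N(\psi)\le C\Sigma\le CL^{1/2}$. The discrete Morrey inequality for $\bar\psi$ on boxes of side $L$ now gives $\sup_k\|\psi\|_k\le CL^{1/2}\mathcal N(\psi)\le CL$. Lemma~1 is proved.

We return to the graded billiard. Regard $f$ and $g$ as functions equal to $f(\epsilon k)$ and $g(\epsilon k)$ on $M_k$, and set
\[
\Xi=(U-1)f-\epsilon^2\tau g,\qquad\text{so that}\qquad
S_n\Xi=f(Y_{t_n})-f(Y_0)-\int_0^{t_n}g(Y_u)\,du .
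\]
We first follow the particle near a point $x^0=\epsilon k^0$. A dilation of the table leaves $\Xi$ unchanged if $g$ is rescaled inversely, so we take $p(x^0)=1$. Let $\varrho$ be a small macroscopic radius and $L=\varrho/\epsilon$. Start the chain from a long pair in $M_{k^0}$, and let $T$ be the first $n$ for which $n\ge L^2$ or $|k_n-k^0|\ge L$.

\medskip\noindent
{\bf Lemma 2.} {\em On the disk $|x-x^0|\le3\varrho$, let $\nabla f$, $g$ and a vector field $\mathbf j$ have bounded H\"older norms, with $\nabla\cdot\mathbf j=2\pi Ag$. Put $E=\delta^\alpha+\sup|\mathbf j-a\nabla f|$. If $\varrho$ is small, and $\delta$ is small in terms of $\varrho$, then every stopping time $N\le T$ satisfies
\[
|\langle S_N\Xi\rangle|\le C(\varrho E+\delta^\alpha),
\]
with $C$ independent of $\varrho$ and $x^0$.}
\medskip

To prove this, use a smooth cutoff between the radii $3\varrho$ and $4\varrho$ to replace $\Phi$ by its affine part at $x^0$, and $\gamma$ by $\gamma(x^0)$. Delete the imperfections beyond the radius $3\varrho$. This does not affect the orbit segments considered below, and the new table is $C(\varrho+\delta)$-close to $Q(x^0)$. Finitely many balls of radii $\eta_*/2$ cover $\mathcal K$, so the preceding estimates apply with uniform constants.

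Let $n=\lceil C\log(1/\delta)\rceil$, so that $\theta^n\le\delta$. Take $x=\epsilon k$ with $|k-k^0|\le5L/2$. Within distance $Cn$ of $k$, the table is $Cn\delta$-close to $Q(x)$, whose operator we call $U_x$. On those cells $f=f(x)+\epsilon\kappa+O(\epsilon\delta^\alpha)$, where $\kappa=\nabla f(x)\cdot(j-k)$ on $M_j$. Powers of $n$ are absorbed by decreasing $\alpha$. By the spectral gap, $U_x^n(U_x-1)\kappa=\nabla f(x)\cdot U_x^n\Delta$ has norm $O(\theta^n)$. Thus (\ref{pert}) gives $|U^n(U-1)f|_k\le C\epsilon\delta^\alpha$. The strong norm of $(U-1)f$ is $O(\epsilon)$ on each cell. Using (\ref{LY}) for $n$ further steps, and (\ref{pert}) together with (\ref{GK}), we find for $|k-k^0|\le2L+1$ that
\begin{equation}
\|U^{2n}(U-1)f\|_k\le C\epsilon\delta^\alpha,\qquad
(JU^{2n}f)_k=\epsilon\,a(x)\nabla f(x)+O(\epsilon\delta^\alpha).
\label{fick}
\end{equation}

For the free path we use the identity $\tau=U(\vec v_-\cdot\vec q\,)-\vec v_+\cdot\vec q$. Here $\vec v_\mp$ are the incoming and outgoing velocities, and $\vec q$ is the position relative to a nearby origin. These are $C^1$ functions of the collision, and they change by $O(\eta)$ in $C^1$ between $\eta$-close tables. Hence $\|\tau\|_k\le C$, and comparison with $Q(x)$ through (\ref{LY}) and (\ref{pert}) gives
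\begin{equation}
\int_{M_k}U^{2n}(\tau g)\,dm=2\pi A(x)g(x)+O(\delta^\alpha).
\label{area}
\end{equation}

Let $\mathcal J$ be the fluxes of $\mathbf j$ through the sides of the squares $\epsilon(k+[-\frac12,\frac12]^2)$. Then $\mathcal J_k=\epsilon\mathbf j(x)+O(\epsilon^{1+\alpha})$, and Gauss' theorem gives $(\dv\mathcal J)_k=2\pi\epsilon^2A(x)g(x)+O(\epsilon^{2+\alpha})$. With (\ref{cons}), (\ref{fick}) and (\ref{area}), this yields
\[
\int_{M_k}U^{2n}\Xi\,dm=(\dv c)_k+O(\epsilon^2\delta^\alpha),\qquad
c=JU^{2n}f-\mathcal J=O(\epsilon E).
\]
Take a cutoff $\zeta_k$ equal to $1$ for $|k-k^0|\le3L/2$ and to $0$ for $|k-k^0|\ge2L$, with gradient $O(1/L)$. We have $\zeta\dv c=\dv(\zeta c)+O(\epsilon E/L)$. So Lemma~1 applies to $s=\zeta U^{2n}\Xi$, divided by $C\epsilon E$. It provides a bounded function $\psi$ with
\begin{equation}
s=\psi-U\psi+L^{-2}\psi,\qquad \sup_k\|\psi\|_k\le C\varrho E .
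\label{cob}
\end{equation}

Put $N'=N+\lceil C\log(1/\epsilon)\rceil$. Since $\langle Z_N\rangle\le\sum_{j\le L^2+1}\langle Z_j\rangle\le C\epsilon^{-2}$, the growth lemma gives $\langle Z_{N'}\rangle\le C$. Sum (\ref{cob}) along the orbit up to $N'$. The events $N'=j$ and $N'>j$ belong to $\mathcal F_j$, so (\ref{cond}) gives
\[
|\langle S_{N'}s\rangle|\le C\varrho E\Big\langle Z_0+Z_{N'}+L^{-2}\sum_{j<N'}Z_j\Big\rangle\le C\varrho E .
\]
Along these orbits $\zeta=1$ and $|\Xi|\le C\epsilon$. Hence $S_{N'}s$ and $S_N\Xi$ differ by $O(\epsilon\log(1/\epsilon))=O(\delta^\alpha)$. Lemma~2 is proved.

Its first use is to show that these excursions last a macroscopic time. Take $f=|x-x^0|^2$, $\mathbf j=a(x^0)\nabla f$ and $g=\operatorname{tr}a(x^0)/(\pi A)$. Then $E\le\delta^\alpha+C\varrho^{1+\alpha}$, and the choice $N=T$ gives
\[
\varrho^2\,\mathrm{Prob}(T<L^2)\le C\epsilon^2\langle T\rangle+C\varrho^{2+\alpha}+C\delta^\alpha .
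\]
Fix $\varrho$, and then restrict $\delta$, so that the last two terms total at most $\varrho^2/4$. If the probability is at least $1/2$, this bounds $\langle T\rangle$ from below. Otherwise $\langle T\rangle\ge L^2/2$. In either case
\begin{equation}
\epsilon^2\langle T\rangle\ge1/C .
\label{duration}
\end{equation}

We can now prove the theorem, taking its $f$ and $g$ and $\mathbf j=a\nabla f$. Divide the orbit into excursions $[T_j,T_j']$ of the kind just studied. Here $T_0$ is the first time the pair is long, and $T_{j+1}$ is the first such time from $T_j'$ on. Write $w_n=w(\epsilon k_n)$, and let $N$ be any bounded stopping time.

Condition on $\mathcal F_{T_j}$, with $T_j<N$. By Lemma~2, the part of the $j$th excursion before $N$ contributes $O(\delta^\alpha w_{T_j})$ to the mean of $S_N\Xi$. The wait that follows exceeds $i$ steps with probability at most $C\epsilon^{-2}\theta^i$, and its $i$th step contributes at most $C\epsilon e^{C\epsilon i}w_{T_j}$. Its mean contribution is thus $O(\epsilon\log(1/\epsilon)w_{T_j})$. The initial wait contributes $O(\epsilon w_0)$. Summing, and using (\ref{duration}) conditionally, we get
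\[
|\langle S_N\Xi\rangle|\le C\delta^\alpha\Big\langle w_0+\sum_{j:\,T_j<N}w_{T_j}\Big\rangle
\le C\delta^\alpha\Big\langle w_0+\epsilon^2\sum_{j:\,T_j<N}(T_j'-T_j)\,w_{T_j}\Big\rangle .
\]
During an excursion $w$ changes by a bounded factor. At most one excursion is unfinished at time $N$, and it lasts at most $L^2+1$ steps. Therefore
\begin{equation}
|\langle S_N\Xi\rangle|\le C\delta^\alpha\Big\langle w_0+w_N+\epsilon^2\sum_{i<N}w_i\Big\rangle .
\label{global}
\end{equation}

It remains to stop at a physical time. An atom of $\mathcal F_i$ is a curve on which $F^i$ is smooth. By the first variation of length, $S_i\tau$ varies on it by no more than the displacements of the two endpoints of the trajectory. These total at most $Cp(\epsilon k_i)+C\theta^ip(0)\le Cp(\epsilon k_i)$. Let $N$ be the first $i$ such that $t_i>t$ on the whole atom, or $n$ if that is smaller. This is a bounded stopping time. Since $\tau$ is comparable to $p$, it differs by $O(1)$ from the number of flights before $\sigma$. Replacing $t_N$ by $\sigma$ in (\ref{global}) costs $O(\epsilon\langle w(Y_\sigma)\rangle)$, and the sum on the right becomes comparable to the integral of $w/p$. This proves Eq.~(\ref{main}).

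We now apply the theorem to the channel of \cite{BG07}. Its reference cell is a trapezoid of width $d$, with vertical sides $d\sqrt{3/\mu}$ and $d\sqrt{3\mu}$. It has a central disk of radius $R$ and corner disks of radii $R\mu^{\mp1/2}$. We fix $\sqrt3/4<R/d<1/2$, so that $\mu=1$ gives the triangular Lorentz gas with finite horizon. The particle starts on the central disk.

The walls form a wedge of half-angle $\vartheta$, where $\tan\vartheta=\sqrt3\sinh(\epsilon/2)$. Unfold the wedge by reflections in its walls, and take a trapezoid and its mirror image as one cell. In complex notation the result has the form (\ref{model}), with
\[
\Phi(x)=d\exp(x_1+4i\vartheta x_2/\epsilon),\qquad \gamma(x)=\gamma(0)\,\Phi(x)/d,
\]
and imperfections of size $O(\epsilon+\delta)$. Here $\gamma(0)$ consists of the four disks in a $d\times2\sqrt3d$ cell of the triangular gas. Since $4\vartheta/\epsilon=2\sqrt3+O(\epsilon^2)$, we can choose $\mathcal K$ and $K$ independently of $\epsilon$. All the $Q(x)$ are similar, so $p\propto e^{x_1}$, $A\propto e^{2x_1}$ and $D_{11}=e^{-x_1}\mathcal D'/d^2$. By H\"older continuity, $\mathcal D'=\mathcal D+O(\epsilon^\alpha)$. Consequently
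\begin{equation}
\mathcal Ge^{qx_1}=q(q+1)\frac{\mathcal D'}{d^2}e^{(q-1)x_1},\qquad
\mathcal Gx_1=\frac{\mathcal D'}{d^2}e^{-x_1}.
\label{gen}
\end{equation}
Let $I_n$ and $y_t$ be the first components of $k_n$ and $Y_t$, so that $X=X_0e^{y}(1+O(\epsilon))$.

First take $f=e^{-x_1/2}$, $w=Cf$ and $t=\infty$ in (\ref{main}). Now $g$ is negative and comparable to $-w/p$, so the error can be absorbed on the left. This gives $\langle\epsilon^2\sum_n\mu^{-I_n/2}\rangle\le C$. Hence $I_n\to+\infty$ almost surely, and $t_n\to\infty$. Small imperfections therefore cannot stop or reverse the current, however weak the bias.

Next take $f=e^{qx_1}$ and $w=C_qf$, with $q\ge1$ an integer and $t$ finite. The speed is one, so $e^{y}$ is bounded up to time $t$, and we may let $n\to\infty$. The moments $m_q(t)=\langle e^{qy_t}\rangle$ then satisfy
\[
m_q(t)=\big[1+O\big((\epsilon+\delta)^\alpha\big)\big]
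\Big(1+q(q+1)\frac{\mathcal D}{d^2}\int_0^tm_{q-1}(u)\,du\Big).
\]
All terms are positive, so the relative errors do not accumulate in time. Induction on $q$ gives, in the original units and for all $t\ge0$,
\begin{equation}
\langle X^q\rangle_t=\big[1+O\big((\epsilon+\delta)^\alpha\big)\big]
\sum_{j=0}^q\binom qj\frac{(q+1)!}{(j+1)!}\,X_0^j\Big(\frac{Vt}{2}\Big)^{q-j}.
\label{moments}
\end{equation}
The implied constant and the required smallness of $\epsilon+\delta$ depend only on $q$ and $R/d$.

The case $q=1$ is Eq.~(\ref{drift}). One half of the drift comes from the widening of the channel, and the other half from the growth of the local diffusion coefficient. By the method of moments, $2X/(Vt)$ converges in law to the density $ue^{-u}$, $u>0$, whenever $\epsilon+\delta\to0$ and $\epsilon^2t\to\infty$, at any relative rates.

Finally take $f=x_1$, $w$ constant and $t=\infty$. Let $\bar\tau=n^{-1}\langle\sum_{j<n}\mu^{-I_j}\tau\circ F^j\rangle$ be the mean free time measured in the reference cell. For $n\ge\epsilon^{-2}$, the winding number is
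\begin{equation}
\frac{\langle I_n\rangle}{n}=\frac{\bar\tau V}{2d}\big[1+O\big((\epsilon+\delta)^\alpha\big)\big].
\label{winding}
\end{equation}
For $\delta=0$, the leading term is the linear response of the one-cell map, of the type treated in \cite{CELS93,CD08}. It is half the value given in Eq.~(6) of \cite{BG07}, although a numerical check of that equation is reported there. The cell index is proportional to $\log X$, and by (\ref{gen}) the fluctuations of $X$ reduce the mean growth of its logarithm by one half. The contraction rate per unit time defined in \cite{BG07}, which is $2\epsilon/\bar\tau$ times the winding number, is accordingly $V^2/(2\mathcal D)$ to leading order, and not $V^2/\mathcal D$.

In summary, the relation between drift and diffusion in self-similar billiards is a special case of Eq.~(\ref{main}), which holds for any slow grading and any small imperfections. It requires neither an exact symmetry nor a steady state on one cell. Invariance of the collision measure and time reversal force the imperfections to act as a source in divergence form, and Lemma~1 then bounds their effect in proportion to the bias itself.

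The exponent $\alpha$ is inherited from the perturbation bound (\ref{pert}) and is presumably far from optimal. In particular, we do not reach the quadratic error suggested for the perfect channel by the simulations of \cite{BG07}. Scaling factors far from one and infinite horizons are also outside the scope of the argument.

\end{document}
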